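\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\ded}{\mathbf{s}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Signature of the Milnor fiber of arbitrary surface singularities in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
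\subjclass[2020]{Primary 32S25, 32S55; Secondary 32S35, 32S50}
\keywords{Signature of 4-manifolds, Milnor fiber, non-isolated singularities, Durfee formula, spectrum, vertical monodromy, map germs}

\begin{document}

\begin{abstract}
We compute the signature of the Milnor fiber of every non-zero holomorphic germ $(\C^3,0)\to(\C,0)$, with no hypothesis on the singular locus, the transversal type or the normalization. One formula extends that of Durfee. A second one expresses the signature of a reduced germ through its spectrum, its normalization and its vertical monodromies. For the image of a finitely determined map germ, the signature turns out to be the number of triple points, minus the number of cross-caps, minus the number of untwisted double curves. This evaluates the four-dimensional term in a formula of Gim\'enez Conejero and Pint\'er.
\end{abstract}

\maketitle

\section{Introduction}

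\subsection{Summary of the results}
Let $g:(\C^3,0)\to(\C,0)$ be a non-zero holomorphic germ, $\Scal=g^{-1}(0)$, and $F$ its Milnor fiber, a compact oriented $4$-manifold with boundary. Suppose for a moment that $g$ is the reduced equation of the image of a finitely determined germ $f:(\C^2,0)\to(\C^3,0)$. Gim\'enez Conejero and Pint\'er \cite[Theorem 1.1]{GP} proved that
\begin{equation}\label{eq:GP}
\sigma(F)=\sigma(X)+T(f)-C(f).
\end{equation}
Here $T(f)$ and $C(f)$ count the triple points and cross-caps of a stabilization, and $X$ is an auxiliary $4$-manifold, whose signature has to be found in each case from certain gluing coefficients. For such surfaces the normalization is smooth and the transversal type is $A_1$. Our first result has no such restrictions.

\begin{theorem}[see Theorem \ref{thm:durfee}]\label{th:A}
For every non-zero germ $g:(\C^3,0)\to(\C,0)$, reduced or not,
\[
3\sigma(F)+2\chi(F)=3\sigma(A)-\tr A+12\sum_e\eps_e\,\ded(q_e,d_e)+\sum_{C}(\nu_im_j-\nu_jm_i)\,\chi(C^\circ).
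\]
\end{theorem}

The right-hand side is read from an embedded resolution, with divisors $E_i$, multiplicities $m_i$ and log discrepancies $\nu_i$. It involves only the curves $C\subset E_i\cap E_j$ such that $E_i$ lies over the origin and $E_j$ does not. The rational matrix $A$, the signs $\eps_e$ and the Dedekind sums $\ded(q_e,d_e)$ are given explicitly in Section \ref{ss:graph}. Since $\chi(F)$ is given by A'Campo's formula, this computes $\sigma(F)$.

The matrix $A$ is in general neither definite nor invertible. Nevertheless, its signature can be identified, and this leads to an intrinsic formula.

\begin{theorem}[see Theorem \ref{thm:spectrum}]\label{th:B}
Let $g$ be reduced, with spectrum $\sum_\alpha n_\alpha t^\alpha$. Then
\[
\sigma(F)=\sum_{\alpha\notin\Z}(-1)^{\lfloor\alpha\rfloor}n_\alpha+c(\Scal)+\sum_k\tau_k .
\]
Here $c(\Scal)$ is the number of independent cycles in the resolution graph of the normalization of $\Scal$, and $\tau_k$ is the twist signature of the vertical monodromy along the $k$-th branch of the singular locus (Definition \ref{def:tau}).
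\end{theorem}

The term $\tau_k$ vanishes if the vertical monodromy has no Jordan block of size two with eigenvalue $1$. It can have either sign (Example \ref{ex:tau}).

Returning to parametrized surfaces, we remove the term $\sigma(X)$ from \eqref{eq:GP}, and we allow multigerms. Let $u(f)$ be the number of \emph{untwisted} branches of the singular locus of the image, that is, of branches whose preimage has two components. Let $\mu_I(f)$ be the image Milnor number.

\begin{theorem}[see Theorem \ref{thm:param}]\label{th:C}
Let $f:(\C^2,\{p_1,\dots,p_r\})\to(\C^3,0)$ be finitely determined, and let $F$ be the Milnor fiber of its image. Then
\[
\sigma(F)=T(f)-C(f)-u(f)+r-1 .
\]
More precisely, the numbers of zero, positive and negative eigenvalues of the intersection form are
\[
\mu_0=u(f)-r+1,\qquad \mu_+=\mu_I(f)+T(f)-\mu_0,\qquad \mu_-=\mu_I(f)+C(f).
\]
\end{theorem}

In particular, the manifold $X$ in \eqref{eq:GP} is always negative definite. Theorem \ref{th:C} agrees with \cite[Table 1]{GP} except for the family $H_k$, where the signature is $k-4$ rather than $k$. Example \ref{ex:H} explains the discrepancy and confirms this value independently.

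For the proofs, we first obtain a version of \eqref{eq:GP} in any ambient threefold by a short cobordism argument. We apply it to a semistable model of $g$, in place of a stabilization, and then eliminate the model by a toric computation. The smoothness of $\C^3$ determines the signature of the monodromy invariant part of $A$, and the remaining part accounts for the $\tau_k$. Comparing the semistable model with the stabilization gives Theorem \ref{th:C}.

\subsection{The context of the results}
For isolated singularities there are two classical expressions for $\sigma(F)$. Durfee's formula \cite{Du}, a companion of Laufer's \cite{La}, uses the Milnor number and a resolution. Steenbrink's formula \cite{St77} uses the mixed Hodge structure of the Milnor fiber. Theorems \ref{th:A} and \ref{th:B} are their extensions to non-isolated singularities.

In the non-isolated case $\partial F$ is not the link of $\Scal$, but it is still a graph manifold, by work of Michel--Pichon \cite{MP}, N\'emethi--Szil\'ard \cite{NS} and Curmi \cite{Cu}. The graph in Section \ref{ss:graph}, its cyclic covering and its negative edges are modelled on the description of $\partial F$ in \cite{NS}. For finitely determined germs, $\partial F$ is described in \cite{NP,PT} and $b_2(F)$ is computed in \cite{FPS}. The plan of finding $\sigma(F)$ from a second filling of $\partial F$, and the filling $X$ itself, come from \cite{GP}, where the plan is credited to N\'emethi.

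When the singular locus is a curve, N\'emethi \cite{Ne1,Ne2} expressed the difference between the signatures of $g$ and of an isolated singularity $g+\ell^N$ through eta-invariants of the monodromies. M.~Saito \cite{Sa} proved Steenbrink's formula \cite{St89} for the corresponding difference of spectra. These comparison results are the closest predecessors of Theorem \ref{th:B}, although we do not use them. We do not address the conjecture of \cite{GP} on the homeomorphism type of $F$.

\subsection{Structure of the article}
Section \ref{s:prel} defines the terms of the formulas. Section \ref{s:fill} constructs fillings of $\partial F$ and computes their signatures. The main theorems are proved in Section \ref{s:main}, and Section \ref{s:ex} contains examples.

\section{Preliminaries}\label{s:prel}

Homology has real coefficients. We write $\sigma$ for the signature of a possibly degenerate quadratic form, or of a compact oriented $4$-manifold. Greatest common divisors are written $(a,b)$, $(a,b,b')$.

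\subsection{The resolution}\label{ss:res}
Let $B$ be a small closed ball around the origin, so that $F=g^{-1}(\delta)\cap B$. Let $\pi:Y\to B$ be a composition of blow-ups of points and smooth connected curves over $\Scal$, beginning with the origin, such that $E=\pi^{-1}(\Scal)=\bigcup E_i$ has simple normal crossings. If $g$ is reduced, we take $\pi$ to be an isomorphism away from the origin and the singular locus $\Sigma$ of $\Scal$. Let $m_i$ and $\nu_i-1$ be the orders along $E_i$ of $g\circ\pi$ and of the Jacobian of $\pi$.

The fiber $E_c=\pi^{-1}(0)$ is a projective divisor, and $Y$ retracts onto it. We call its components \emph{inner}, and the other $E_i$ \emph{outer}. A \emph{double curve} is a connected component of some $E_i\cap E_j$. The \emph{type} of a double curve or a triple point is the number of outer components containing it.

As $B$ is small, $\partial Y$ is transverse to the strata of $E$, and all triple points lie in $E_c$. Hence they have type $0$, $1$ or $2$, and we denote their numbers by $t_0,t_1,t_2$. Double curves of type $0$ or $1$ are projective. A double curve of type $2$ is a disc containing exactly one triple point.

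Let $\Ccal$ be the set of double curves of type $1$. When we write $C\subset E_i\cap E_j$ for $C\in\Ccal$, the component $E_i$ is inner and $E_j$ is outer. We denote by $C^\circ$ the curve $C$ without its triple points.

An outer component is either a good resolution of a component of the normalization of $\Scal_{\rm red}$, or a blown-up $\PP^1$-bundle over a disc. In the second case the dual graph of $E_j\cap E_c$ is a tree. Thus
\begin{equation}\label{eq:c}
c(\Scal)=\sum_{E_j\text{ outer}}b_1(\text{dual graph of }E_j\cap E_c).
\end{equation}

\subsection{The boundary graph}\label{ss:graph}
Let $N$ be a common multiple of the $m_i$, and let $\wt Y$ be the normalization of $\{t^N=g\circ\pi\}\subset Y\times\C$. A tilde denotes the preimage in $\wt Y$. Then $\wt E_j\to E_j$ is a cyclic cover of degree $m_j$, with cyclic quotient singularities. For $C\subset E_i\cap E_j$, the curve $\wt C$ is a smooth cyclic cover of $C$ of degree $(m_i,m_j)$. A triple point with multiplicities $a,b,b'$ has $(a,b,b')$ preimages. These covers do not depend on $N$.

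Each triple point of type $1$ or $2$ lies on exactly two curves of $\Ccal$. Let $\Gamma$ be the graph with vertex set $\Ccal$ and these points as edges. Let $\wt\Gamma$ be the graph whose vertices are the components of the curves $\wt C$ and whose edges are the preimages of these points. The group $\Z/N$ acts on $\wt\Gamma$ with quotient $\Gamma$.

For a vertex $v$ over $C\subset E_i\cap E_j$, put $\rho_v=m_j/(m_i,m_j)$. This is the ramification index of $\wt E_j\to E_j$ along $v$. For an edge $e$ over a triple point $p$, put $\eps_e=+1$ if $p$ has type $1$, and $\eps_e=-1$ if $p$ has type $2$. One component of $E$ contains both curves of $\Ccal$ through $p$. Let $a$ be its multiplicity, and let $b,b'$ be the other two multiplicities at $p$. Define $d_e$, and $q_e$ modulo $d_e$, by
\begin{equation}\label{eq:dq}
d_e=\frac{a\,(a,b,b')}{(a,b)(a,b')},\qquad q_e\frac{b}{(a,b)}+\frac{b'}{(a,b')}\equiv0\pmod{d_e}.
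\end{equation}
The Dedekind sum is $\ded(q,d)=\sum_{l=1}^{d-1}((l/d))((lq/d))$, where $((x))=x-\lfloor x\rfloor-\frac12$. Exchanging $b$ and $b'$ inverts $q_e$, so it does not change $\ded(q_e,d_e)$.

\begin{definition}
The form $A$, in real variables $x_v$ indexed by the vertices of $\wt\Gamma$, is
\begin{equation}\label{eq:A}
A(x)=\sum_{E_j\text{ outer}}\Big(\sum_{v\subset\wt E_j}x_v\,v\Big)^2+\sum_{e=vw,\ \eps_e=-1}\frac{(\rho_wx_v-\rho_vx_w)^2}{d_e\,\rho_v\rho_w}.
\end{equation}
The first squares are rational self-intersection numbers on the surfaces $\wt E_j$.
\end{definition}

We also write $A$ for the matrix of this form. If $v\neq w$, and $v$ is one of the $k_C$ components of $\wt C$ with $C\subset E_i\cap E_j$, the projection formula gives
\begin{equation}\label{eq:entries}
A_{vw}=\sum_{e=vw}\frac{\eps_e}{d_e},\qquad
A_{vv}=\frac{(m_i,m_j)^2}{k_C\,m_im_j}\Big(m_iE_i+\sum_{E_k\text{ outer},\ k\ne j}m_kE_k\Big)\cdot C .
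\end{equation}

\subsection{The spectrum}
For an algebraic variety $Z$, let $\chi_1(Z)=\sum_{k,p}(-1)^{k+p}\dim\Gr^pH^k_c(Z,\C)$, where $\Gr$ refers to the Hodge filtration. This invariant is additive, and multiplicative on Zariski locally trivial bundles. It equals $1$ for a point, $0$ for a smooth projective curve, $-2$ for $\C^*$, and $\sigma(Z)$ for a smooth projective surface.

Define $\chi_1(F)$ in the same way from the mixed Hodge structure on $H^k(F,\C)$. Let $\chi_1^u(F)$ be the contribution of the generalized $1$-eigenspaces of the monodromy. For $\alpha\notin\Z$, the spectral multiplicity \cite{St89} is
\[
n_\alpha=\sum_k(-1)^k\dim\Gr^{2-\lfloor\alpha\rfloor}H^k(F,\C)_{\exp(-2\pi i\alpha)}.
\]
Therefore
\begin{equation}\label{eq:sp}
\chi_1(F)-\chi_1^u(F)=\sum_{\alpha\notin\Z}(-1)^{\lfloor\alpha\rfloor}n_\alpha .
\end{equation}

The Hodge realization of the motivic Milnor fiber \cite[Theorem 4.2.1]{DL} gives
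\begin{equation}\label{eq:DL}
\chi_1(F)=\sum_Z2^{2-\dim Z}\chi_1(\wt Z),\qquad \chi^u_1(F)=\sum_Z2^{2-\dim Z}\chi_1(Z),
\end{equation}
where $Z$ runs over the locally closed strata of $E$ contained in $E_c$. These identities come from the weight spectral sequence of the nearby cycles on the projective variety $E_c$, so they hold for analytic germs; see \cite{St77} and \cite[Chapters 11 and 12]{PS}.

For a two-dimensional stratum $E_i^\circ$, the number $\chi_1(E_i^\circ)$ is $\sigma(E_i)$ plus the number of triple points on $E_i$. For a one-dimensional stratum it is minus the number of punctures. So a triple point of type $0$, $1$, $2$ contributes $3-6+4$, $2-6+4$, $1-4+4$, respectively, and
\begin{equation}\label{eq:count}
\sum_Z2^{2-\dim Z}\chi_1(Z)=\sum_{E_i\text{ inner}}\sigma(E_i)+t_0+t_2 .
\end{equation}

\subsection{The vertical monodromy}
Let $g$ be reduced and let $\Sigma_k$ be a branch of $\Sigma$. A transversal slice at a point of $\Sigma_k\setminus0$ cuts out a plane curve singularity. Let $\widehat F_k$ be its Milnor fiber, with the boundary circles capped by discs. Moving the point once around $\Sigma_k\setminus0$ in the positive direction, with $g=\delta$ fixed, gives the vertical monodromy $h_k$ on $H_1(\widehat F_k)$.

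\begin{definition}\label{def:tau}
The \emph{twist signature} $\tau_k$ is the signature of the quadratic form $x\mapsto h_k(x)\cdot x$ on the generalized $1$-eigenspace of $h_k$.
\end{definition}

With this convention, a right-handed Dehn twist along $\gamma$ has the form $(\gamma\cdot x)^2$.

\subsection{Quadratic forms}
If $U$ is any subspace of a non-degenerate quadratic space $V$, then
\begin{equation}\label{eq:perp}
\sigma(V)=\sigma(U)+\sigma(U^\perp).
\end{equation}
To \emph{eliminate} a non-degenerate block of variables from a quadratic form means to restrict the form to the orthogonal complement of the block, and to write it in the remaining variables. This lowers the signature by the signature of the block.

\begin{lemma}\label{lem:chain}
Let $u_0,\dots,u_{s+1}$ be vectors in an oriented lattice of rank two, with determinants $[u_l,u_{l+1}]=1$ and relations $u_{l-1}+a_lu_l+u_{l+1}=0$. Assume that $D=[u_0,u_{s+1}]\ne0$. Put $q=[u_1,u_{s+1}]$ and $q'=[u_0,u_s]$, and let $\theta$ be the total angle through which the sequence turns. Let $L$ be the block of the variables $x_1,\dots,x_s$ in the form $\sum_{l=1}^sa_lx_l^2+2\sum_{l=0}^sx_lx_{l+1}$. Then:
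\begin{enumerate}[label=(\roman*)]
\item $L$ is non-degenerate, and $\sigma(L)=2\lfloor\theta/\pi\rfloor-s$;
\item eliminating $L$ leaves the form $(qx_0^2+2x_0x_{s+1}+q'x_{s+1}^2)/D$;
\item $3\sigma(L)-\tr L+(q+q')/D=12\sgn(D)\,\ded(q,|D|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading minors of $-L$ are the numbers $[u_0,u_{l+1}]$. They change sign $\lfloor\theta/\pi\rfloor$ times, which proves (i). The orthogonal complement of the block consists of the vectors $x_l=\lambda(u_l)$ with $\lambda$ linear, and on it the form equals $x_0x_1+x_sx_{s+1}$. Since $Du_1=qu_0+u_{s+1}$ and $Du_s=u_0+q'u_{s+1}$, we get (ii). Part (iii) is the expression of Rademacher's function as trace minus three times signature \cite[Section 1]{KM}.
\end{proof}

\section{Fillings of the boundary of the Milnor fiber}\label{s:fill}

\subsection{Surfaces with stable singularities}\label{ss:stable}
Let $W$ be a compact domain in a complex threefold, and $G$ a holomorphic function near $W$. Assume that at each point of $W_0=G^{-1}(0)$ the function $G$ has one of the local forms
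\[
x,\qquad xy,\qquad xyz,\qquad x^2-y^2z .
\]
The last two occur at $T$ triple points and $C$ cross-caps, which we call \emph{special points}. Assume that these are interior points, and that $\partial W$ is transverse to the sheets of $W_0$ and to its singular curve $\Sigma_G$. The normalization $M$ of $W_0$ is a compact complex surface with boundary.

At a point of type $xy$, the Hessian of $G$ pairs the normal lines of $\Sigma_G$ in the two sheets. For suitable metrics, it therefore identifies their unit discs by an orientation-reversing isometry. The mapping cylinder of this isometry is a $1$-handle $B^2\times[-1,1]$, whose feet are two small discs in $M$. Over a set $K$ of such points, these handles form a bundle $H_K$.

By the Morse lemma with parameters, away from the special points the nearby fiber $F_G=G^{-1}(\delta)$ is obtained from $M$ by surgery along these handles: each pair of discs $\{xy=0\}$ is replaced by the annulus $\{xy=\delta\}$. Following \cite{GP}, put
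\[
X_G=M\cup H_{\partial\Sigma_G},\qquad\text{so that}\quad\partial X_G=\partial F_G .
\]

\begin{lemma}\label{lem:sphere}
Let $R$ be a component of $\Sigma_G$ which is a smooth disc with exactly one special point, a triple point. Let $R',R''\subset M$ be its two lifts. Then $R'$, $-R''$ and the cores of the handles over $\partial R$ form an oriented sphere in $X_G$ with self-intersection $-1$.
\end{lemma}

\begin{proof}
Both $\partial R'$ and $\partial R''$ cover $\partial R$ positively, so one disc must be reversed. The Hessian pairing of the two normal bundles is holomorphic on $R$, with a simple zero at the triple point. Hence a nowhere zero normal field of $R'$ is dual to a normal field of $R''$ with one simple pole. The normal Euler number is therefore $-1$.
\end{proof}

\begin{proposition}\label{pr:stable}
We have $\sigma(F_G)=\sigma(X_G)+T-C$.
\end{proposition}

\begin{proof}
Take a small ball around each special point $p$. Let $F_p$ and $X_p$ be the manifolds defined as above for this ball. Let $F^\circ$ and $\Sigma^\circ$ be the parts of $F_G$ and $\Sigma_G$ outside the open balls. Attach $H_{\Sigma^\circ}$ to $M\times[0,1]$ along $M\times1$. This gives an oriented $5$-manifold with boundary
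\[
(-X_G)\cup F^\circ\cup\bigcup_pX_p ,
\]
where the pieces are glued along closed $3$-manifolds. By cobordism invariance and Novikov additivity, $\sigma(X_G)=\sigma(F^\circ)+\sum\sigma(X_p)$. Also $\sigma(F_G)=\sigma(F^\circ)+\sum\sigma(F_p)$. It remains to compute $\sigma(F_p)-\sigma(X_p)$.

At a triple point, $F_p\cong S^1\times S^1\times B^2$ has signature $0$. The space $H_2(X_p)$ has a basis of three spheres as in Lemma \ref{lem:sphere}. Orient them cyclically, so that each sheet contains one positively and one negatively oriented disc. Then all nine intersection numbers are $-1$, and $\sigma(X_p)=-1$.

At a cross-cap, $X_p$ is homotopy equivalent to $\R P^2$, so $\sigma(X_p)=0$. The space $H_2(F_p)$ has dimension one. It embeds in the negative definite Milnor lattice of the simple singularity $x^2-y^2z+z^n$, for large $n$. So $\sigma(F_p)=-1$; cf.\ \cite[Example 5.1]{GP}.
\end{proof}

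\subsection{The semistable model}\label{ss:semi}
The space $\wt Y$ is toroidal, and its polyhedral complex is the dual complex of $\wt E$, with an integral structure. By the semistable reduction theorem \cite[Chapters II and III]{KKMS}, for suitable $N$ this complex has a unimodular triangulation defining a projective toroidal modification $Y'\to\wt Y$. Then $Y'$ is smooth, and $E'=\{t=0\}$ is a reduced divisor with simple normal crossings. Moreover, $\Omega^1_{Y'}(\log E')$ is the pull-back of $\Omega^1_Y(\log E)$. We use the terminology of Section \ref{ss:res} for $E'$, with primes.

The nearby fiber of the function $t$ on $Y'$ is $F$. The corresponding manifold $X_t$ is the disjoint union of the inner components of $E'$ and a manifold $P$, which consists of the outer components and the handles. Proposition \ref{pr:stable} gives
\begin{equation}\label{eq:semi}
\sigma(F)=\sum_{E'_i\text{ inner}}\sigma(E'_i)+\sigma(P)+t'_0+t'_1+t'_2 .
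\end{equation}

Each outer component retracts onto its curves of type $1$. By the exact sequence of the pair, $H_2(P)$ has a basis consisting of these curves and of one sphere for each double curve of type $2$, as in Lemma \ref{lem:sphere}. Such a sphere meets only the two curves of type $1$ through its triple point, with signs $+1$ and $-1$. Let $\tr P$ be the trace of the intersection matrix in this basis.

For a projective double curve of $E'$, the two self-intersection numbers add up to minus the number of triple points on it. For a curve of type $2$, the self-intersection $-1$ of its sphere is also minus the number of triple points on it. Each triple point lies on three double curves. Hence \eqref{eq:semi} can be written as
\begin{equation}\label{eq:semi2}
3\sigma(F)=\sum_{E'_i\text{ inner}}\Big(3\sigma(E'_i)-\sum_{C\subset E'_i}(C^2)_{E'_i}\Big)+3\sigma(P)-\tr P,
\end{equation}
where $C$ runs over all double curves on $E_i'$.

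\subsection{Signature of $P$}
Put
\[
\eta=3\sigma(A)-\tr A+12\sum_{e\in\wt\Gamma}\eps_e\,\ded(q_e,d_e).
\]

\begin{proposition}\label{pr:P}
We have $\sigma(P)+t'_1=\sigma(A)+\sum_{e\in\wt\Gamma}\eps_e$ and $3\sigma(P)-\tr P=\eta$.
\end{proposition}

\begin{proof}
The basis of $H_2(P)$ corresponds to the edges of the triangulation that have an outer endpoint. Among its elements are the strict transforms of the curves $v\subset\wt E_j$. We show that the others form one chain $L_e$ for each edge $e=vw$ of $\wt\Gamma$, and that eliminating these chains gives $A$.

With the notation of \eqref{eq:dq}, the cell of $e$ is the triangle
\[
\{\omega\in\R_{\ge0}^3: a\omega_1+b\omega_2+b'\omega_3=N\},
\]
with lattice of translations $\Lambda=\{\omega\in\Z^3:a\omega_1+b\omega_2+b'\omega_3=0\}$. The sides corresponding to $v$ and $w$ leave the apex $O=(N/a,0,0)$ in the primitive directions
\[
z_v=\frac{(-b,a,0)}{(a,b)},\qquad z_w=\frac{(-b',0,a)}{(a,b')}.
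\]
These span a sublattice of index $d_e$ in $\Lambda$, and $q_ez_v+z_w\in d_e\Lambda$. Over $e$, each component of $E'$ is toric, with fan given by the star of its vertex. So self-intersection numbers are the coefficients $a_l$ in relations as in Lemma \ref{lem:chain}.

\emph{Positive edges.} The only outer vertex is $O$. Let $u_0=z_v,u_1,\dots,u_{s+1}=z_w$ be the edges of the triangulation at $O$, in order. Then $D=d_e$, $q\equiv q_e$ and $\theta<\pi$. The chain $L_e$ resolves $\wt E_j$ at $e$, so its elimination gives the contribution of $e$ to the rational intersection form of $\wt E_j$. We have $\sigma(L_e)=-s$, and $s+1$ triple points of type $1$ lie over $e$.

\emph{Negative edges.} The outer vertices are the lattice points $p_h=p_0+hy$, $0\le h\le k$, of the side opposite to $O$, where $p_0$ is on the side of $v$. List the edges that go from these points to inner vertices. Begin at $p_0$, turning from $-z_v$ towards $y$. Continue at $p_1$, turning from $-y$ towards $y$, and so on, ending with $-z_w$ at $p_k$. Multiply the vectors at $p_h$ by $(-1)^h$, and insert $(-1)^hy$ between the vectors at $p_h$ and those at $p_{h+1}$.

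The resulting sequence $u_0,\dots,u_{s+1}$ satisfies $[u_l,u_{l+1}]=1$ for one orientation of $\Lambda$. The last edge at $p_h$ minus the first edge at $p_{h+1}$ equals $y$, so $a_l=-1$ at each inserted vector. The inserted vectors thus correspond to the spheres. Multiply the curves on the component $p_h$ by $(-1)^h$ and orient the spheres suitably. Then the intersection numbers along the chain are those of Lemma \ref{lem:chain}, with $x_0=x_v$ and $x_{s+1}=(-1)^kx_w$.

Here $u_0=-z_v$, $u_{s+1}=(-1)^{k+1}z_w$ and $(k-1)\pi<\theta<k\pi$. Using $Du_1=qu_0+u_{s+1}$, we get
\[
D=(-1)^{k-1}d_e,\qquad q\equiv(-1)^kq_e \pmod{d_e},\qquad\sigma(L_e)=2k-2-s .
\]
Each of the $k$ triple points of type $2$ over $e$ accounts for two consecutive pairs in the sequence. So $s+1-2k$ triple points of type $1$ lie over $e$.

Eliminating $L_e$ produces the term $-2x_vx_w/d_e$, and adds $[u_1,u_{s+1}]/[u_0,u_{s+1}]$ to the coefficient of $x_v^2$. Eliminating only the curves on the component $p_0$ would add $[u_1,y]/[u_0,y]$, which is the contribution of $e$ to the rational self-intersection of $v$ on $\wt E_j$. By the Pl\"ucker relation, the difference is
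\[
\frac{[y,u_{s+1}]}{[u_0,y]\,[u_0,u_{s+1}]}=\frac{[y,z_w]}{d_e\,[y,z_v]}=\frac{\rho_w}{d_e\,\rho_v}.
\]
The last equality holds because $[y,\cdot\,]$ is proportional to the first coordinate, which is $-\rho_v$ on $z_v$ and $-\rho_w$ on $z_w$. The same holds with $v$ and $w$ exchanged. This gives exactly the term of $e$ in \eqref{eq:A}.

\emph{Conclusion.} Eliminating all chains gives $A$, so
\[
\sigma(P)=\sigma(A)+\sum_e\sigma(L_e),\qquad \tr P=\tr A+\sum_e\Big(\tr L_e-\frac{q+q'}{D}\Big).
\]
In both cases, $\sigma(L_e)$ plus the number of triple points of type $1$ over $e$ equals $\eps_e$. This proves the first identity. In both cases $\sgn(D)\,\ded(q,|D|)=\eps_e\ded(q_e,d_e)$, so Lemma \ref{lem:chain}(iii) proves the second.
\end{proof}

\section{Main theorems}\label{s:main}

\subsection{Arbitrary germs}

\begin{theorem}\label{thm:durfee}
For every non-zero germ $g:(\C^3,0)\to(\C,0)$,
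\begin{align}
\sigma(F)&=\chi_1(F)+\sigma(A)+\sum_{e\in\wt\Gamma}\eps_e,\label{eq:hodge}\\
3\sigma(F)&=\eta+\sum_{E_i\text{ \rm inner}}m_i\Big(3\sigma(E_i)-\sum_{C\subset E_i}(C^2)_{E_i}\Big),\label{eq:acampo}\\
3\sigma(F)+2\chi(F)&=\eta+\sum_{C\in\Ccal}(\nu_im_j-\nu_jm_i)\,\chi(C^\circ).\label{eq:durfee}
\end{align}
In \eqref{eq:acampo}, $C$ runs over all double curves on $E_i$. In \eqref{eq:durfee}, $C\subset E_i\cap E_j$.
\end{theorem}

\begin{proof}
The first sum in \eqref{eq:DL} does not change if the strata of $\wt E_c$ are replaced by those of $E'_c$. Indeed, an $l$-cell of the triangulation in the interior of a $k$-cell gives a $(\C^*)^{k-l}$-bundle over the stratum of the latter, and the sum of $2^l(-2)^{k-l}$ over all such cells is $2^k$. By \eqref{eq:count}, applied to $E'$, and by \eqref{eq:semi},
\begin{equation}\label{eq:hodgeP}
\sigma(F)=\chi_1(F)+\sigma(P)+t'_1 .
\end{equation}
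Now \eqref{eq:hodge} follows from Proposition \ref{pr:P}.

Put $K=K_Y+E$. The restriction of $\Omega^1_Y(\log E)$ to an inner component $E_i$ is an extension of the trivial line bundle by the logarithmic cotangent bundle of $E_i$. By the residue sequence and the signature theorem,
\begin{equation}\label{eq:chern}
3\sigma(E_i)-\sum_{C\subset E_i}(C^2)_{E_i}=(c_1^2-2c_2)\big(\Omega^1_Y(\log E)\big)\cdot E_i=K^2\cdot E_i-2\chi(E_i^\circ).
\end{equation}
The same holds on $Y'$. The cycle $E'_c$ pushes forward to $Z_{\rm in}=\sum_{\rm inner}m_iE_i$. So \eqref{eq:acampo} follows from \eqref{eq:semi2}, the projection formula and Proposition \ref{pr:P}.

By A'Campo's formula \cite{AC75}, $\chi(F)=\sum_{\rm inner}m_i\chi(E_i^\circ)$. Hence \eqref{eq:acampo} and \eqref{eq:chern} give
\[
3\sigma(F)+2\chi(F)=\eta+K^2\cdot Z_{\rm in}.
\]
Split $K\sim\sum\nu_iE_i=K_{\rm in}+K_{\rm out}$ and $0\sim\sum m_iE_i=Z_{\rm in}+Z_{\rm out}$ into inner and outer parts. Then
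\[
K^2\cdot Z_{\rm in}=K\cdot(K_{\rm out}\cdot Z_{\rm in}-K_{\rm in}\cdot Z_{\rm out})=\sum_{C\in\Ccal}(\nu_jm_i-\nu_im_j)\,K\cdot C .
\]
By adjunction $K\cdot C=-\chi(C^\circ)$, which proves \eqref{eq:durfee}.
\end{proof}

\begin{remark}
For an isolated singularity there is one outer component, a resolution $\wt\Scal$ of $\Scal$. Then $A$ is its intersection matrix and every $d_e$ is $1$. By adjunction, \eqref{eq:durfee} becomes Durfee's formula
\[
3\sigma(F)+2\chi(F)=3\sigma(\wt\Scal)+2\chi(\wt\Scal)-K_{\wt\Scal}^2.
\]
\end{remark}

\subsection{The invariant part of $A$}
The action of $\Z/N$ splits $A$ orthogonally as $A^u\oplus A'$, where $A^u$ is the restriction to invariant vectors. The next result uses the smoothness of the ambient space in an essential way.

\begin{proposition}\label{pr:unip}
For every $g$, we have $\chi_1^u(F)+\sigma(A^u)+t_1-t_2=c(\Scal)$.
\end{proposition}

\begin{proof}
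As $Y$ is an iterated blow-up of a ball, $H^1(E_c)=H^1(Y)=0$, and $H^2(E_c)=H^2(Y)$ is spanned by the classes of the $E_i$. In particular, neither group has a part of weight $0$. So the dual complex $\Delta_c$ of $E_c$ has $b_1=b_2=0$.

Let $\Delta$ be the complex whose vertices are all the $E_i$, and whose edges and triangles are the double curves and triple points of type $0$ or $1$. It is obtained from $\Delta_c$ by attaching cones on the graphs in \eqref{eq:c}. Hence $b_2(\Delta)=c(\Scal)$.

Let $\xi$ be a real $1$-cochain on $\Delta$, extended by zero to the double curves of type $2$, and let $\partial^*\xi$ be its coboundary. For each component $E_i$, define the compact divisor
\[
L_i(\xi)=\sum_{k\ne i}\ \sum_{C\subset E_i\cap E_k}m_k\,\xi(C_{ik})\,C\quad\text{on }E_i,
\]
where $C_{ik}$ is the edge $C$ oriented from $i$ to $k$. Let $m_p$ be the product of the three multiplicities at a triple point $p$. We claim that
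\begin{equation}\label{eq:zero}
\sum_{\text{all }i}m_i\,L_i(\xi)^2+\sum_{\text{all }p}m_p\,(\partial^*\xi)(p)^2=0 .
\end{equation}
Indeed, the coefficient of $\xi(C_{ik})^2$ is $m_im_k\sum_lm_lE_l\cdot C=0$. If two double curves on $E_i$ meet at $p$, the product of the values of $\xi$ on them, both oriented away from $i$, gets $2m_p$ from the first sum and $-2m_p$ from the second.

For $v$ over $C\subset E_i\cap E_j$, put $x_v=m_i\rho_v\,\xi(C_{ji})$. Every invariant vector $x$ arises in this way. The divisor $\sum_{v\subset\wt E_j}x_vv$ is the pull-back of $L_j(\xi)$. By \eqref{eq:A} and \eqref{eq:dq}, $A(x)$ is therefore the sum of the terms of \eqref{eq:zero} with $E_i$ outer or $p$ of type $2$.

Consider the non-degenerate quadratic space
\[
V=\bigoplus_{E_i\text{ inner}}H^2(E_i)\oplus C^2(\Delta),\qquad (L,\varphi)^2=\sum m_iL_i^2+\sum m_p\varphi(p)^2,
\]
and the map $\Phi:C^1(\Delta)\to V$ given by $\Phi(\xi)=((L_i(\xi))_i,\partial^*\xi)$. Let $U$ be its image. By \eqref{eq:zero}, $\Phi(\xi)^2=-A(x)$. This has two consequences. First, $\sigma(U)=-\sigma(A^u)$. Second, $\Phi(\xi_C)\in U^\perp$ if $\xi_C$ is the elementary cochain of a double curve $C$ of type $0$.

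Let $\mathcal H\subset C^2(\Delta)$ be the orthogonal complement of the coboundaries. It is a positive definite subspace of $U^\perp$, of dimension $c(\Scal)$. We show that every $z\in U^\perp$ orthogonal to $\mathcal H$ lies in $U$.

The second component of $z$ is a coboundary, so $z=\Phi(\xi)+(L,0)$ for some $\xi$ and $L$. For $C\subset E_i\cap E_k$ of type $0$, both $z$ and $\Phi(\xi)$ are orthogonal to $\Phi(\xi_C)$. Hence $L_i\cdot C=L_k\cdot C$. In the Mayer--Vietoris spectral sequence of $E_c$, the tuple $L$ is thus an element of the term $E_2^{0,2}$. It survives, since triple intersections are finite and quadruple ones are empty. So $L$ is the restriction of a class $\sum_km_k\beta_kE_k\in H^2(Y)$. Using $\sum m_kE_k\sim0$, we get
\[
L_i=\sum_{k\ne i}m_k(\beta_k-\beta_i)E_k|_{E_i}=L_i(\partial^*\beta).
\]
Thus $z=\Phi(\xi+\partial^*\beta)\in U$.

It follows that $U^\perp=\mathcal H\oplus(U\cap U^\perp)$ has signature $c(\Scal)$. By \eqref{eq:perp},
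\[
\sum_{\rm inner}\sigma(E_i)+t_0+t_1=\sigma(V)=-\sigma(A^u)+c(\Scal).
\]
Combine this with \eqref{eq:DL} and \eqref{eq:count}.
\end{proof}

\subsection{Reduced germs}

\begin{theorem}\label{thm:spectrum}
For every non-zero germ $g$,
\[
\sigma(F)=\sum_{\alpha\notin\Z}(-1)^{\lfloor\alpha\rfloor}n_\alpha+c(\Scal)+\tau,\qquad\text{where}\quad\tau=\sigma(A')+\sum_{e\in\wt\Gamma}\eps_e-\sum_{e\in\Gamma}\eps_e .
\]
If $g$ is reduced, then $\tau=\sum_k\tau_k$.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{eq:hodge}, \eqref{eq:sp} and Proposition \ref{pr:unip}. Now let $g$ be reduced.

\emph{Step 1: splitting by branches.} Let $\Gamma_k\subset\Gamma$ be the full subgraph on the curves that lie on outer components over $\Sigma_k$. It is a tree. Indeed, each such component contributes a tree, and the components meet one another according to a tree, since each blow-up of a curve over $\Sigma_k$ adds a leaf or subdivides an edge. No edge joins two different $\Gamma_k$.

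The remaining vertices of $\Gamma$ lie on the strict transform of $\Scal$, where $m_j=1$. Such a vertex has one preimage in $\wt\Gamma$. So does each edge at it, and hence so does each neighbouring vertex. The vectors in the domain of $A'$ vanish at all these vertices.

Let $\wt\Gamma_k$ be the preimage of $\Gamma_k$, and let $A_k$ be the sum of the terms of \eqref{eq:A} that involve only vertices of $\wt\Gamma_k$. We conclude that $\tau$ is the sum over $k$ of the numbers
\begin{equation}\label{eq:tauk}
\sigma(A_k')+\sum_{e\in\wt\Gamma_k}\eps_e-\sum_{e\in\Gamma_k}\eps_e .
\end{equation}

\emph{Step 2: a form on cycles.} Let $\ell$ be a generic linear form. Since $\pi$ begins with the blow-up of the origin, near the curves of $\Gamma_k$ the divisor of $\ell\circ\pi$ is $\sum_{\rm inner}l_iE_i$, with all $l_i>0$. For $v$ over $C\subset E_i\cap E_j$, put $l_v=\rho_vl_i$. Then $\sum l_vv$ is the divisor of $\ell$ on $\wt E_j$, so it is orthogonal to all $v\subset\wt E_j$. This determines the diagonal of the intersection form of $\wt E_j$ from its other entries, and \eqref{eq:A} becomes
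\[
A_k(x)=-\sum_{e=vw\in\wt\Gamma_k}\frac{\eps_e\,l_vl_w}{d_e}\Big(\frac{x_v}{l_v}-\frac{x_w}{l_w}\Big)^2 .
\]
Thus $-\sigma(A_k)$ is the signature, on the coboundaries, of the diagonal form on $C^1(\wt\Gamma_k)$ with entries $\eps_el_vl_w/d_e$. The orthogonal complement of the coboundaries is isometric to $H_1(\wt\Gamma_k)$ with the form
\[
Q_k(\zeta)=\sum_{e=vw}\frac{\eps_e\,d_e}{l_vl_w}\,\zeta_e^2 .
\]
By \eqref{eq:perp}, $\sigma(A_k)+\sum_{\wt\Gamma_k}\eps_e=\sigma(Q_k)$. The same argument on invariant vectors gives $\sigma(A_k^u)+\sum_{\Gamma_k}\eps_e=0$, because $\Gamma_k$ is a tree. So \eqref{eq:tauk} equals $\sigma(Q_k)$.

\emph{Step 3: the twists.} Consider the part of $\{g=\delta,\ |\ell|=\epsilon\}$ near $\Sigma_k$, for $|\delta|\ll\epsilon$. It is fibered by $\arg\ell$. The fiber is a union of transversal Milnor fibers, which are permuted cyclically, and the first return map is the vertical monodromy. Cap off the fiber and let $h$ be its monodromy. The form $h(x)\cdot x$ on the generalized $1$-eigenspace of $h$ then has signature $\tau_k$.

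At each point of the curves of $\Gamma_k$, the functions $g$ and $\ell$ are simultaneously monomial in suitable coordinates. As in \cite{AC75,NS}, the mapping torus decomposes, up to collars of its boundary, into a circle bundle over each punctured curve $v$ and a thickened torus for each edge $e$ of $\wt\Gamma_k$. The first homology of this torus is the lattice $\Lambda$ from Proposition \ref{pr:P}. The circle fibers at its two ends are $\eps_ez_v$ and $\eps_ez_w$, and $\ell$ has degrees $l_v$ and $l_w$ on them.

Hence $h$ is periodic outside a union of annuli. There are $\kappa_e$ annuli over $e$, permuted cyclically, where $\kappa_e\Z$ is the image of $\ell_*:\Lambda\to\Z$. Up to sign, the twist on each annulus is the ratio of $z_v/l_v-z_w/l_w$ to a generator of $\ker\ell_*$, namely $d_e\kappa_e/(l_vl_w)$; cf.\ \cite[Section 13]{EN}.

To find the sign, write $g=x^ay^bz^{b'}$. At a point of type $1$ we have $\ell=y^{l}z^{l'}$, and the annuli cover the level curves of this monomial. So the twist is right-handed. At a point of type $2$ we have $\ell=x^l$, and the annuli are given by $y^bz^{b'}=\delta\ell^{-a/l}$. So the twist is left-handed. The signed twist is therefore $\eps_ed_e\kappa_e/(l_vl_w)$.

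Some power $h^n$ is a product of Dehn twists along the cores $\gamma$ of the annuli. Then $(h^n-1)^2=0$ on homology, so $h^n-1=n(h-1)$ on the generalized $1$-eigenspace. For $x$ in that space,
\[
h(x)\cdot x=\sum_{e=vw}\ \sum_{\gamma\text{ over }e}\frac{\eps_ed_e\kappa_e}{l_vl_w}\,(\gamma\cdot x)^2 .
\]
The numbers $\gamma\cdot x$ define an equivariant surjection from the first homology of the fiber to that of the dual graph of the cores. The action of $h$ on this graph has finite order, with quotient $\wt\Gamma_k$. Hence $\zeta_e=\kappa_e\,\gamma\cdot x$ defines a surjection from the generalized $1$-eigenspace onto $H_1(\wt\Gamma_k)$, and $h(x)\cdot x=Q_k(\zeta)$. So $\sigma(Q_k)=\tau_k$.
\end{proof}

\subsection{Parametrized surfaces}
Let $f:(\C^2,\{p_1,\dots,p_r\})\to(\C^3,0)$ be finitely determined, and let $g$ be the reduced equation of its image. We recall some facts from \cite{MN}. Away from the origin, the image has only transverse double points. The image of a stabilization $f_s$ has an equation $g_s$, holomorphic in $s$. It has $T=T(f)$ triple points and $C=C(f)$ cross-caps, and it is homotopy equivalent to a wedge of $\mu_I=\mu_I(f)$ two-spheres.

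The family $g_s$ is locally trivial near $\Scal\cap\partial B$. So, by Ehresmann's theorem, the smooth fibers $g_s^{-1}(\delta)\cap B$, for small $s$ and $\delta$, are diffeomorphic to $F$. Let $X$ be the manifold $X_{g_s}$ of Section \ref{ss:stable}. It is the union of the $r$ balls $f^{-1}(B)$ and the handle bundle $H_{\partial\Sigma}$ defined by $g$. For $r=1$ it is the manifold of \cite{GP}.

\begin{theorem}\label{thm:param}
Put $u=u(f)$. The intersection form of $X$ is negative semi-definite of rank $u-r+1$, and it is definite if $r=1$. Moreover, $\sigma(F)=T-C-u+r-1$, and
\[
\mu_0=u-r+1,\qquad\mu_+=\mu_I+T-\mu_0,\qquad\mu_-=\mu_I+C .
\]
\end{theorem}

\begin{proof}
Over $B\setminus0$, blowing up $\Sigma$ already produces simple normal crossings. So we may choose $\pi$ to be this blow-up there \cite[Section 12]{BM}. If $\Sigma$ has $n$ branches, there are $n$ outer exceptional components, and $t_2=n+u$.

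We follow $\chi_1$ of the fiber over $0$ through the blow-ups. It starts at $1$. It does not change when a point or a projective curve is blown up. It drops by one when a disc is blown up, since a point is then replaced by $\PP^1$. Hence
\[
\sum_{\rm inner}\sigma(E_i)+t_0=\chi_1(E_c)=1-n,
\]
and $\chi_1^u(F)=1+u$ by \eqref{eq:count}. The normalization is smooth and the surfaces $\widehat F_k$ are spheres, so $c(\Scal)=\tau=0$. By \eqref{eq:hodgeP}, \eqref{eq:sp} and Theorem \ref{thm:spectrum},
\begin{equation}\label{eq:Pu}
\sigma(P)+t_1'=\sigma(F)-\chi_1(F)=-1-u .
\end{equation}

Next we compare $P$ with $X$. Over a point of $\Sigma\setminus0$, a transversal slice of $Y'$ is a toric resolution of $xy=t^N$, whose exceptional set is a chain of rational curves. So each outer component of $E'$ is obtained by blowing up points, either in one of the $r$ balls or in $\PP^1\times B^2$. After $k$ blow-ups, it contains $k-1$ triple points of type $1$ in the first case, and $k$ in the second. Blowing down therefore turns $P$ into a manifold of signature $\sigma(P)+t_1'+r$.

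Now replace each $\PP^1\times B^2$ by $B^3\times S^1$. This surgery preserves the signature. The result consists of the $r$ balls with a bundle over $\partial\Sigma$ attached. Its fiber is a chain of $1$-handles and $3$-balls, hence a single $1$-handle. Its attaching region is that of $H_{\partial\Sigma}$. Its lateral boundary is the bundle of annuli $\{xy=\delta\}$ in $\partial F$, as for $H_{\partial\Sigma}$. A bundle of $3$-balls is the fiberwise cone on its boundary, so the result is homeomorphic to $X$. By \eqref{eq:Pu},
\[
\sigma(X)=\sigma(P)+t_1'+r=-(u-r+1).
\]
Proposition \ref{pr:stable} now gives $\sigma(F)$.

An untwisted branch contributes $\R$ to $H_*(X,f^{-1}(B))$ in degrees $1$ and $2$, and a twisted branch contributes nothing. Any two components of $\Scal$ meet along a curve, so $X$ is connected. Hence $b_1(X)=u-r+1$, $b_2(X)=u$ and $b_3(X)=0$. The nullity of $X$ is $b_1(\partial F)-b_1(X)$, and by the value of $\sigma(X)$ it is at most $r-1$.

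Classes from $H^1(X)$ vanish on the belt circles of the handles. On the other hand, let $g=g^{(1)}\cdots g^{(r)}$ be the factorization of $g$. The form $\frac1{2\pi i}\sum\lambda_a\,d\log g^{(a)}$ has period $\pm(\lambda_a-\lambda_b)$ on a belt circle where the components $a$ and $b$ meet. This gives $r-1$ further independent classes in $H^1(\partial F)$. So the nullity of $X$ is exactly $r-1$, its form is semi-definite, and $b_1(\partial F)=u$.

A hypersurface germ with normal crossings in codimension one has abelian local fundamental group of the complement \cite{LS}. Thus $\pi_1(F)=\Z^{r-1}$. As $H_3(F)=0$, we get $\mu_0=b_1(\partial F)-b_1(F)=u-r+1$.

Finally, let $\chi'$ and $\chi''$ be the Euler characteristics of the sets of smooth points and of transverse double points in the image of $f_s$. Then
\[
r=\chi'+2\chi''+C+3T,\qquad1+\mu_I=\chi'+\chi''+C+T,\qquad\chi(F)=\chi'+2C .
\]
Hence $b_2(F)=2\mu_I+C+T$; for $r=1$, cf.\ \cite{FPS}. Together with $\sigma(F)$ and $\mu_0$, this determines $\mu_\pm$.
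\end{proof}

\section{Examples}\label{s:ex}

\subsection{Finitely determined germs}
Table \ref{tab} applies Theorem \ref{thm:param} to Mond's simple germs. The values of $C$, $T$ and $u$ are collected in \cite[Section 5]{GP}.

\begin{table}[ht]
\centering
\begin{tabular}{llcccccc}\hline
Name&$f(x,y)$&$\mu_I$&$C$&$T$&$u$&$(\mu_+,\mu_0,\mu_-)$&$\sigma(F)$\\\hline
$S_k$&$(x,y^2,y^3+x^{k+1}y)$&$k$&$k+1$&$0$&$\bar k$&$(k-\bar k,\bar k,2k+1)$&$-k-1-\bar k$\\
$B_k$&$(x,y^2,x^2y+y^{2k+1})$&$k$&$2$&$0$&$\bar k$&$(k-\bar k,\bar k,k+2)$&$-2-\bar k$\\
$C_k$&$(x,y^2,xy^3+x^ky)$&$k$&$k$&$0$&$\bar k$&$(k-\bar k,\bar k,2k)$&$-k-\bar k$\\
$F_4$&$(x,y^2,x^3y+y^5)$&$4$&$3$&$0$&$0$&$(4,0,7)$&$-3$\\
$H_k$&$(x,xy+y^{3k-1},y^3)$&$k$&$2$&$k-1$&$1$&$(2k-2,1,k+2)$&$k-4$\\\hline
\end{tabular}
\medskip
\caption{The simple germs. Here $\bar k\in\{0,1\}$ is the parity of $k$.}\label{tab}
\end{table}

\begin{example}[The family $H_k$]\label{ex:H}
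We check the last row independently. The equation $g=z^{3k-1}-y^3+x^3z+3xyz^k$ has weights $(3k-2,3k-1,3)$ and degree $9k-3$. So the interior of $F$ is diffeomorphic to the complement of the ample divisor $w=0$ in the surface
\[
\{g=w^{9k-3}\}\subset\PP(3k-2,3k-1,3,1).
\]
This surface has only quotient singularities. Its geometric genus is the number of monomials of degree $3k-4$, namely $k-1$. The Hodge index theorem gives $\mu_+=2k-2$. With $b_2(F)=3k+1$ and $\mu_0=1$, this confirms that $\sigma(F)=k-4$.

The value $k$ in \cite{GP} differs for two reasons. In \cite[Section 3.3]{GP}, the two discs $D_1,D_2$ forming a sphere in $X$ are both given their complex orientation, whereas one must be reversed, as in Lemma \ref{lem:sphere}. With the vertical index $\mathfrak{vi}=-3k-1$, the self-intersection is then $\mathfrak{vi}-2D_1\cdot D_2=3-9k$, not $\mathfrak{vi}+2D_1\cdot D_2=3k-5$. So $\sigma(X)=-1$. The remaining difference is an arithmetic slip, since $\sigma(X)=1$ would give $k-2$. Formula \eqref{eq:GP} itself is not affected.
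\end{example}

\begin{example}[Generic plane arrangements]
For $r$ planes through the origin in general position, $T=\binom r3$, $C=0$ and $u=\binom r2$. So Theorem \ref{thm:param} gives $\sigma(F)=\binom{r-1}3$.

We compare this with \eqref{eq:durfee}. One blow-up suffices, with $m=r$ and $\nu=3$. All entries of the $r\times r$ matrix $A$ equal $-1/r$. There are $\binom r2$ negative edges, with $d_e=r$ and $q_e=-1$. Each of the $r$ lines has $\chi(C^\circ)=3-r$. Since $12\,\ded(1,r)=(r-1)(r-2)/r$,
\[
3\sigma(F)+2\chi(F)=-2+\tfrac12(r-1)^2(r-2)+r(r-3)^2 .
\]
With $\chi(F)=\frac12r(r-2)(r-3)$, this again gives $\sigma(F)=\binom{r-1}3$.
\end{example}

\subsection{Other transversal types}

\begin{example}[A non-reduced germ]
Let $g=z^k(x^2+y^2+z^2)$ with $k$ odd, and put $n=k+2$. After one blow-up, $\Ccal$ consists of a conic and a line. They are joined by two negative edges, with $d_e=n$ and $q_e=2$. Both have $\chi(C^\circ)=0$, and $\chi(F)=n$. By \eqref{eq:entries},
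\[
A=-\frac1n\begin{pmatrix}4&2\\2&1\end{pmatrix}.
\]
As $24\,\ded(2,n)=(n-1)(n-5)/n$, formula \eqref{eq:durfee} gives $3\sigma(F)+2n=3-n$. So $\sigma(F)=-k-1$.

This can be seen directly. The projection to $z$ fibers $F$ by conics over an annulus, with $n$ singular fibers. The intersection form is the negative semi-definite form of the affine diagram $\wt A_{n-1}$.
\end{example}

\begin{example}[The twist signature takes both signs]\label{ex:tau}
The germs
\[
g_+=x^2y^2+z(x^5+y^5),\qquad g_0=x^2y^2+x^5+y^5,\qquad g_-=x^2y^2z^2+x^5+y^5
\]
are singular along the $z$-axis, with the same transversal type. This type is A'Campo's curve \cite{AC73}. Its monodromy $h$ has exactly one Jordan block of size two, with eigenvalue $-1$, and a power of $h$ is a product of right-handed Dehn twists along disjoint curves.

The germs are invariant, up to a character, under the circle actions with weights $(-1,-1,1)$, $(0,0,1)$ and $(2,2,1)$. Their degrees are $-4$, $0$ and $10$. So the vertical monodromies are $h^4$, the identity and $h^{-10}$, and $\tau=1$, $0$ and $-1$, respectively. Thus the last term in Theorem \ref{th:B} cannot be omitted, and it is not determined by the transversal type.
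\end{example}

\end{document}
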